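# Multi-task Functional Linear Regression with an Unknown Manifold Constraint: Minimax Rates and Oracle Efficiency in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $M$ functional linear regression tasks, each with $N$ observations, whose slope functions lie on an unknown $d$-dimensional manifold of smoothness $s$. No task covariates or task graph are available, and the tasks may be placed arbitrarily on the manifold. If a single task has squared prediction risk $N^{-2\alpha/(2\alpha+1)}$, we show that the multi-task minimax risk is of order
$$N^{-1}+\min\big\{N^{-2\alpha/(2\alpha+1)},\ (MN)^{-2/(2+1/\alpha+d/s)}\big\}$$
for all $M$ and $N$. One polynomial-time estimator attains this rate without knowing $d$ or $s$, and its upper bound covers least squares, logistic and quantile regression. For $s>1$ and Gaussian errors of variance $\sigma^2$, the minimax risk is $(1+o(1))d\sigma^2/N$ once $M\gg N^{1/(2\alpha)+d/(2s)}$. This is the minimax risk when the manifold is known, and the order of the threshold is sharp. The upper bounds follow from an oracle inequality over all constraint sets of finite doubling dimension. We also obtain the minimax risks of high-dimensional multi-task regression and of manifold denoising, where the norm of the noise may far exceed the diameter of the manifold.

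## 1 Introduction

Multi-task learning improves on separate estimation when tasks share a structure, and learning that structure is a central aim of the subject (Baxter, 2000). Efficient methods and sharp guarantees are available mainly when the task parameters lie near a common subspace or form separated clusters (Kong et al., 2020; Tripuraneni et al., 2021; Duan and Wang, 2023; Even and Massoulié, 2025; Cai et al., 2026). Tasks driven nonlinearly by a few hidden factors need not have either form. Their parameters trace out a manifold, whose linear span can be infinite dimensional. Agarwal et al. (2010) proposed this model together with an alternating algorithm.

In functional linear regression, task $m$ predicts a scalar response from a curve $X$ through $\int X(t)\beta_m(t)\,dt$. He, Ye and He (2023) bounded the error of a local optimizer of a penalized spline criterion over a given matrix manifold. They applied the bound to a rank constraint and to a graph built from observed task covariates, and they left open the case of an unknown constraint set. An arbitrary unknown matrix manifold carries no information, since every matrix lies on one. We therefore study the constraint that all slopes lie on one unknown set $S$. The rank constraint is the case where $S$ is a subspace.

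The closest results come from manifold learning. Aamari and Levrard (2019) and Puchkin and Spokoiny (2022) treat small bounded noise. Fefferman et al. (2023, 2026) fit manifolds and denoise samples under Gaussian noise. Shen et al. (2025) analyze local averaging under uniform sampling, with noise norm below the reach; their error bound for the clean point grows like the fourth root of the ambient dimension. For nonlinear factor models, Feng (2023) combines one round of neighbor matching with local principal component analysis (PCA), assuming a latent density bounded above and below. To our knowledge, the minimax risk of multi-task learning on an unknown manifold has not been determined, even without computational restrictions.

### 1.1 Contributions of This Work

The first contribution is an oracle inequality for a polynomial-time estimator (Theorem 2). It holds simultaneously over all constraint sets of finite doubling dimension. The tasks need not lie exactly on the set, and no density, separation or eigengap condition is imposed.

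The second contribution is the phase diagram for functional regression (Theorem 4 and Table 1), with no logarithmic gaps. The lower bounds in Settings (i) and (ii) hold even if the coordinates of the tasks on the manifold are revealed. Task covariates therefore cannot improve the rate until it has reached $1/N$. In Setting (iv), knowing the manifold itself does not improve even the leading constant.

**Table 1.** Minimax squared prediction risk. Here $M_1=N^{\alpha d/\{s(2\alpha+1)\}}$ and $M_2=N^{1/(2\alpha)+d/(2s)}$.

| | Number of tasks | Risk |
|---|---|---|
| (i) | $M\lesssim M_1$ | $\asymp N^{-2\alpha/(2\alpha+1)}$ |
| (ii) | $M_1\lesssim M\lesssim M_2$ | $\asymp (MN)^{-2/(2+1/\alpha+d/s)}$ |
| (iii) | $M\gtrsim M_2$ | $\asymp N^{-1}$ |
| (iv) | $M\gg M_2$, $s>1$ | $(1+o(1))\,d\sigma^2/N$ |

The third contribution is the corresponding result in $\mathbb R^D$ (Theorem 5). Consistency holds whenever $N\to\infty$ and $MN/D\to\infty$, however small $N$ is relative to $D$.

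Several ingredients are borrowed. These are multiscale local PCA (Allard et al., 2012), spectral projection before clustering (Vempala and Wang, 2004), shrinking neighborhoods (Puchkin and Spokoiny, 2022), split-sample cross moments (Kong et al., 2020), greedy covering with outliers (Charikar et al., 2001), and regression of one noisy copy on another (Lehtinen et al., 2018). The split of the rate into a nonparametric term and a per-task term parallels graphon estimation (Gao et al., 2015). The main new argument shows that misplaced tasks inflate the total error by only a constant factor over all scales.

### 1.2 Organization and Notations

Sections 2 and 3 present the general model and the estimator. Section 4 states the main result, Sections 5 and 6 apply it, and Section 7 concludes. All proofs are in the Appendix.

We write $B(x,\rho)$ for a closed ball and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. For a matrix, $\|\cdot\|_{op}$ and $\|\cdot\|_F$ are the operator and Frobenius norms, and $\lambda_l(\cdot)$ is the $l$-th largest *squared* singular value. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, never depend on $M$, $N$ or an ambient dimension. We use Bernstein's inequality and standard net bounds for sub-Gaussian vectors and matrices (Vershynin, 2018, Chapters 2 and 4).

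## 2 Multi-task Regression with an Unknown Constraint Set

### 2.1 The General Model

Let $H$ be a real Hilbert space and let $\theta_1,\dots,\theta_M\in B(0,1)$. The tasks are independent, and each has $N$ i.i.d. observations. The risk is
$$\mathcal R(\hat\theta)=M^{-1}\sum_m\mathbb E\|\hat\theta_m-\theta_m\|^2 .$$
We are given a finite-dimensional space $E\subset H$ and at most $N$ subspaces $E_K\subset E$, indexed by their dimensions $K\in\mathcal K$, $K\ge1$. Let $\Pi_K$ be the orthogonal projection on $E_K$, and put $\tau_K^2=M^{-1}\sum_m\|\theta_m-\Pi_K\theta_m\|^2$.

The data enter through a *single-task rule*, which maps a batch of observations from one task to an estimate $Z\in E$.

**Condition 1.** For a batch of size $n\in[N/\log^3N,\,N]$ from task $m$, we have $Z=\theta_m+g+\Delta$. Here $g$ and $\Delta$ are functions of the batch, and for all unit vectors $u$,
$$\mathbb Eg=0,\qquad \|\langle g,u\rangle\|_{\psi_2}\le A/\sqrt n,\qquad \mathbb E\langle g,u\rangle^2\le v/n,\qquad \mathbb E\|\Delta\|^2\le b^2 .$$

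The condition restricts only one-dimensional projections of $g$, so $\|g\|$ may be very large. We verify it in each application.

### 2.2 Local Complexity of the Constraint Set

Let $d,L\ge1$. A nonempty compact set $S\subset H$ is *$(d,L)$-homogeneous* if, for all $x$ and $0<\rho\le R$, every subset of $S\cap B(x,R)$ with pairwise distances exceeding $\rho$ has at most $L(R/\rho)^d$ points. A maximal such subset is called a $\rho$-net. Homogeneity for some $(d,L)$ is equivalent to finite doubling dimension.

Fix $\eta\in(0,1/8]$. For integers $\mu\ge0$ and $k\ge1$, the *local width* $w_{\mu,k}(S,h)$ is the infimum of all $w$ with the following property. For every $y\in S$ there are an orthogonal projection $P_0$ of rank at most $\mu$ and a map $\Phi:H\to H$, polynomial of degree at most $k$ in the coordinates of $P_0z$, such that
$$\|\Phi(z)-\Phi(z')\|\le(1+\eta)\|P_0(z-z')\|\ \text{ on }B(y,h),\qquad \|\Phi(z)-z\|\le w\ \text{ on }S\cap B(y,h).\tag{1}$$
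Taking $\Phi\equiv y$ shows that $w_{\mu,k}(S,h)\le h$ always.

Let $d$ be an integer and $s\ge1$. A compact set $S$ is a *$(d,s,L)$-manifold* if it satisfies two requirements. First, it is covered by at most $L$ balls of radius $1/L$ centered in $S$. Second, for every $y\in S$ there are a $d$-dimensional subspace $T$ and a map $f:T\to T^\perp$, with $f(0)=0$ and $\|f\|_{C^s}\le L$, such that
$$S\cap B(y,1/L)\subset\{y+u+f(u):u\in T\}.$$
The Hölder norm $C^s$ involves derivatives up to order $\lceil s\rceil-1$, so $s=1$ means Lipschitz. Boundaries, corners and holes are allowed.

**Lemma 1.** *A $(d,s,L)$-manifold is $(d,L')$-homogeneous with $L'=L'(d,L)$. If $s>1$, then $w_{d,\lceil s\rceil-1}(S,h)\le Ch^s$ for all $h>0$, where $C=C(d,s,L,\eta)$.*

## 3 The Multiscale Estimator

Split each task's sample into a learning part and a validation part, each of size $\lfloor\eta N\rfloor$, and a main part containing the rest. Let $Z_m^*$ be the estimate from the main part. For $N$ below a constant depending on $\eta$, return zero.

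A candidate estimator is indexed by $K\in\mathcal K$, a depth $1\le I\le\log_2N$, and integers $r,k\ge1$ with $\binom{r+k}{k}\le N$. For $0\le i\le I$, put
$$\rho_i=2^{-i},\qquad n_i=\Big\lfloor\frac{\eta N}{6(I-i+1)^2}\Big\rfloor,\qquad t_i=n_i\rho_i^2,\qquad r_i=\Big\lceil\frac{t_i}{\log(e+t_i)}\Big\rceil .$$
Round $i$ takes three fresh batches of size $n_i$ from the learning part of each task $j$. Denote the resulting estimates, projected on $E_K$, by $Z_j,Z_j',Z_j''$.

Each task carries a pilot estimate $p_m^i$, starting from $p_m^0=0$. Its neighbors in round $i$ are
$$J_m=\{j:\|p_j^i-p_m^i\|\le3\rho_i\}.$$
Below, a request for $K$ or more eigenvectors returns all of $E_K$, and ties are broken by a fixed rule.

**Step 1 (localization).** For $i=0,\dots,I-1$ and each $m$, let $P_m$ project on the $r_i$ leading eigenvectors of the symmetric part of $\sum_{j\in J_m}Z_jZ_j'^{\mathsf T}$. Let $p_m^{i+1}$ be the point of $B(p_m^i,\rho_i)$ nearest to $P_mZ_m''$.

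**Step 2 (grouping).** In round $I$, write $p_m=p_m^I$ and $\rho=\rho_I$. Choose an unassigned task $m$ with largest $|J_m|$ as a *leader*. Form a group from all unassigned $j$ with $\|p_j-p_m\|\le9\rho$. Repeat until every task is assigned.

**Step 3 (local fit).** In each group $\mathcal C$, let $\bar Z$ be the average of the $Z_j$. Let $P$ project on the $r$ leading eigenvectors of the symmetric part of $\sum_{j\in\mathcal C}(Z_j-\bar Z)Z_j'^{\mathsf T}$. Let $u_j$ be the projection of $Z_j^*$ on the affine space $F=\bar Z+\operatorname{range}P$.

Call $j$ *active* if $\|u_j-p_j\|\le2\rho$. Over the active tasks, regress $Z_j''$ on $u_j$ by least squares, using polynomials of degree at most $k$ on $F$. An active task outputs the point of $B(p_j,\rho)$ nearest to its fitted value. An inactive task outputs $p_j$.

**Step 4 (selection).** Add the unpooled candidates $(\Pi_KZ_m^*)_m$, $K\in\mathcal K$. Select the candidate closest in $H^M$ to the estimates from the validation parts. Project each component on $B(0,1)$ to obtain $\hat\theta$.

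There are at most $2N^4$ candidates. Apart from polynomially many calls to the single-task rule, the procedure uses only distances, eigendecompositions and linear least squares. Its running time is a fixed polynomial in $M$, $N$ and $\dim E$.

## 4 The Main Result

Put $\mathcal E(S)^2=M^{-1}\sum_m\operatorname{dist}^2(\theta_m,S)$ and $\delta_N=\{b^2+(MN)^{-1}\}\log N$.

**Theorem 2.** *Suppose Condition 1 holds. Take any $(d,L)$-homogeneous set $S\subset B(0,1)$, integers $\mu\ge0$ and $k\ge1$, $K\in\mathcal K$, and $h\in[N^{-1/2},1]$. With $\xi=Kh^{-d}/M$,*
$$\mathcal R(\hat\theta)\le(1+10\eta)\frac{\mu v}{N}+C\Big\{\mathcal E(S)^2+\tau_K^2+w_{\mu,k}(S,h)^2+\frac{\xi+\sqrt\xi+(Nh^2)^{-1/d}}{N}+\delta_N\Big\},\tag{2}$$
*where $C$ depends only on $A,d,L,\mu,k,\eta$. Moreover,*
$$\mathcal R(\hat\theta)\le C(A,\eta)\,\{\tau_K^2+K/N+\delta_N\}.\tag{3}$$

The estimator uses none of $S,d,L,\mu,h,A,v,b$. The first term of (2) is the cost of locating each task on $S$. The term $\xi/N$ is the cost of learning $S$ from all $MN$ observations, as about $h^{-d}$ pieces with $O(K)$ parameters each.

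**Remark.** Taking $\mu=0$ covers every homogeneous set, including fractals, with width at most $h$. If $S$ lies in a subspace of dimension $R$, then $w_{R,1}(S,1)=0$. The same estimator therefore handles the reduced-rank model with fixed rank and any number of tasks.

The difficulty in the proof is that some tasks are misplaced in each round and then contaminate later neighborhoods. A constant-factor loss per round would compound to a power of $N$. Two observations prevent this. An operator-norm bound for PCA gives accuracy for every well-populated part of a neighborhood, whatever else the neighborhood contains. Also, keeping $r_i$ components dilutes the contamination by a factor $1/r_i$. The accumulated error thus grows by a factor $1+C/r_i$ in round $i$, and $\sum_i1/r_i$ is bounded.

## 5 Application I: The Multi-task Functional Linear Model

Each observation $(X,Y)$ consists of a centered random element of $L_2[0,1]$ and a response. The tasks share an unknown covariance, which defines the prediction norm $\|\beta\|_X^2=\mathbb E\langle X,\beta\rangle^2$. Let $W^q$ be the Sobolev space of order $q$, and put $\|\beta\|_{-q}=\sup\{\langle\beta,f\rangle:\|f\|_{W^q}\le1\}$.

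**Condition 2.** For an integer $q\ge1$ and all $\beta\in L_2$,
$$\|\langle X,\beta\rangle\|_{\psi_2}\le C_0\|\beta\|_X,\qquad C_0^{-1}\|\beta\|_{-q}\le\|\beta\|_X\le C_0\|\beta\|_{-q}.$$

The second requirement holds when the reproducing kernel Hilbert space of the covariance is $W^q$, the case analyzed by He, Ye and He (2023).

Let $\ell(y,u)$ be a loss that is convex in $u$. For task $m$, let $\psi(t)$ be its right derivative at $(Y,\langle X,\beta_m\rangle+t)$, and let $\Psi(t)=\mathbb E\{\psi(t)\mid X\}$.

**Condition 3.** We have $\|\psi(0)\|_{\psi_2}\le C_0$ and $|\psi(t)-\psi(t')|\le C_0(1+|t-t'|)$. The function $\Psi$ is $C_0$-Lipschitz, and $|\Psi(t)-\gamma(X)t|\le C_0t^2$ for some $\gamma(X)\ge0$ with $\mathbb E\,\gamma(X)\langle X,\beta\rangle^2\ge\|\beta\|_X^2/C_0$ for all $\beta$.

This covers least squares with sub-Gaussian errors and logistic regression. It covers quantile regression when the conditional residual density is bounded, Lipschitz, and bounded below at zero.

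Fix an integer $\nu\ge1$ and set $\alpha=q+\nu$. Let $\mathcal B$ consist of all $(\beta_1,\dots,\beta_M)$ lying on some $(d,s,L)$-manifold, in the geometry of $\|\cdot\|_X$, that is contained in
$$\{\beta:\ \|\beta\|_X\le1/2,\ \|\beta\|_{W^\nu}\le L\}.$$
The value $1/2$ normalizes a known bound on the signal.

Let the $E_K$ be the nested spline spaces of a fixed order at least $\max(q,\nu)$ on dyadic knots. Let the largest, $E$, have dimension $D\asymp N^{0.3}$. Reserve $\lfloor\eta N\rfloor$ observations per task, and use those of one task to form the empirical version $\|\cdot\|_N$ of $\|\cdot\|_X$ on $E$. Return zero if it is singular.

The single-task rule minimizes the empirical loss over $E$ and projects the result on the unit ball of $\|\cdot\|_N$. It returns zero if there is no minimizer. Run the estimator of Section 3 in the norm $\|\cdot\|_N$ on the remaining data. Project its components, in the same norm, on $\{\beta\in E:\|\beta\|_{L_2}\le N\}$ to obtain $\hat\beta$.

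**Proposition 3.** *Assume Conditions 2 and 3, and suppose $\big|\|\beta\|_N^2/\|\beta\|_X^2-1\big|\le N^{-1/4}$ on $E\setminus\{0\}$. For large $N$, uniformly over $\mathcal B$, the rule satisfies Condition 1 in the norm $\|\cdot\|_X$ with $A,v\le C$ and $b^2\le CN^{-1.04}$. For least squares with conditional error variance $\sigma^2$, one may take $v=\sigma^2$.*

This is a Bahadur representation in growing dimension, in the spirit of He and Shao (2000). Define
$$\varphi_{M,N}=N^{-1}+\min\big\{N^{-2\alpha/(2\alpha+1)},\ (MN)^{-2/(2+1/\alpha+d/s)}\big\}.$$
Let $\mathcal R^*$ be the minimax risk over $\mathcal B$ in the model $Y=\langle X,\beta_m\rangle+\varepsilon$, with independent $\varepsilon\sim\mathcal N(0,\sigma^2)$ and fixed $\sigma>0$. Risks in this section use $\|\cdot\|_X$.

**Theorem 4.** *Suppose Condition 2 holds.*

*(i) Under Condition 3, $\sup_{\mathcal B}\mathcal R(\hat\beta)\lesssim\varphi_{M,N}$ for all $M$ and $N$.*

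*(ii) $\mathcal R^*\asymp\varphi_{M,N}$ for all $M$ and $N$.*

*(iii) Let $s>1$ and $N\to\infty$. If $M/N^{1/(2\alpha)+d/(2s)}\to\infty$, then in the Gaussian model with squared loss,*
$$\limsup\,N\sup_{\mathcal B}\mathcal R(\hat\beta)\le(1+13\eta)d\sigma^2,\qquad N\mathcal R^*\to d\sigma^2 .$$
*The last limit is unchanged if estimators are told the manifold. If $M/N^{1/(2\alpha)+d/(2s)}\to0$, then $N\mathcal R^*\to\infty$.*

For $s=1$, the term $(MN)^{-2/(2+1/\alpha+d)}$ is the square of the best graph-regularized rate of He, Ye and He (2023). Their rate uses observed task covariates, while ours uses none. The assumptions are not nested, because they require more joint smoothness but do not require the slopes to form an embedded manifold.

## 6 Application II: High-dimensional Regression and Manifold Denoising

Let $H=E=\mathbb R^D$ with $D>d$, let $\mathcal K=\{D\}$, and fix $\sigma>0$. We consider two models for an observation from task $m$.

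(a) We observe $(X,Y)$ with $Y=\langle X,\theta_m\rangle+\varepsilon$. Here $X$ is centered, isotropic and sub-Gaussian, and $\varepsilon\sim\mathcal N(0,\sigma^2)$ is independent of $X$. Upper bounds on $\sigma$ and on the sub-Gaussian norm are known.

(b) We observe $Y\sim\mathcal N(\theta_m,\sigma^2I_D)$. By sufficiency, this is the denoising problem with one observation of each point and noise variance $\sigma^2/N$ per coordinate.

Let $\mathcal R_D^*$ be the minimax risk over all configurations lying on a $(d,s,L)$-manifold in $B(0,1)$.

**Theorem 5.** *In both models, for all $M$, $N$ and $D>d$,*
$$\mathcal R_D^*\asymp\frac1N+\min\Big\{1,\ \frac DN,\ \Big(\frac{D}{MN}\Big)^{2s/(2s+d)}\Big\}.$$
*If $s>1$, $N\to\infty$ and $M/(DN^{d/(2s)})\to\infty$, then $N\mathcal R_D^*\to d\sigma^2$. The rate, and this limit up to a factor $1+10\eta$, are attained in polynomial time without knowledge of $d$, $s$ or $L$.*

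The noise in a single-task estimate has norm of order $\sqrt{D/N}$. Theorem 5 allows it to exceed the diameter of the manifold by an arbitrarily large factor.

## 7 Discussion

A nonlinear structure shared by many tasks can be learned in polynomial time at the minimax rate. Beyond an explicit number of tasks, ignorance of that structure has no first-order cost.

The constants in our bounds grow at least exponentially with $d$, and the procedure was designed for analysis rather than numerical economy. The functional results assume fully observed curves and a common covariance. We estimate the task parameters and make no claim about parts of the manifold that contain no tasks.

# Appendix

## A Technical Proofs for Section 2

**Proof of Lemma 1.** Take points of $S\cap B(x,R)$ that are more than $\rho$ apart and lie in one of the covering balls. Their projections on the corresponding $T$ are more than $\rho/(1+L)$ apart and lie in a $d$-dimensional ball of radius $R$. A volume bound gives homogeneity.

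Let $s>1$, and let $P_0$ project on the tangent space $T'=\{u+Df(0)u:u\in T\}$. The map $u\mapsto P_0(u+f(u))$ from $T$ to $T'$ is $C^s$, and its derivative at zero has singular values in $[1,1+L]$. By the inverse function theorem, every $z\in S\cap B(y,c)$ satisfies $z=\tilde f(P_0(z-y))$. Here $\tilde f$ has $C^s$ norm at most $C$ on the ball of radius $c$ in $T'$, and $D\tilde f(0)$ is the inclusion of $T'$.

Let $\Phi(z)$ be the Taylor polynomial of $\tilde f$ of degree $\lceil s\rceil-1$, evaluated at $P_0(z-y)$. On the ball of radius $h\le c$, this polynomial has error at most $Ch^s$ and Lipschitz constant at most $1+Ch$. This proves (1) for $h\le h_0(d,s,L,\eta)$. For larger $h$, use $w\le h\le Ch^s$. ∎

## B Technical Proofs for Section 4

The risk is at most 4, and the right sides of (2) and (3) are at least $CN^{-2}$. We may therefore assume that $N$ exceeds a constant. All batches then fit in the learning part and have size at least $N/\log^3N$.

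Fix $S,\mu,k,K,h$. Consider the candidate with these $K$ and $k$, with $r=\binom{\mu+k}{k}$, and with $h/32<\rho_I\le h/16$. Put $x_m=\Pi_K\theta_m$. Let $y_m$ be a nearest point of $S$ to $x_m$, and let $a_m=\|x_m-y_m\|$. Then
$$\sum_ma_m^2\le2M\{\mathcal E(S)^2+\tau_K^2\}.\tag{4}$$
The projected estimates satisfy Condition 1 with target $x_m$. Write $\Theta_J$ for the $K\times|J|$ matrix with columns $x_j$, $j\in J$.

### B.1 PCA from Two Batches

**Lemma 6.** *Fix $J$, and let $U$ be the identity or the centering projection on $\mathbb R^J$. Let $\mathbf Z,\mathbf Z'$ be the matrices of estimates from two independent batches of size $n$. Let $P$ project on the $r$ leading eigenvectors of the symmetric part of $\mathbf ZU\mathbf Z'^{\mathsf T}$, for any $r\ge1$. With $\Theta=\Theta_JU$ and $\zeta_J=(K+\sqrt{K|J|})/n+|J|b^2$,*
$$\mathbb E\|(\mathrm{Id}-P)\Theta\|_{op}^2\le3\lambda_{r+1}(\Theta)+C\zeta_J,\tag{5}$$
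$$\mathbb E\|(\mathrm{Id}-P)\Theta\|_F^2\le(3r+1)\sum_{l>r}\lambda_l(\Theta)+Cr\zeta_J,\tag{6}$$
*where $C$ depends only on $A$.*

**Proof.** Assume $r<K$, and write $\mathbf Z=\Theta_J+G+R$ and $\mathbf Z'=\Theta_J+G'+R'$ according to Condition 1. The columns of $G$ are independent and centered. Hence $u^{\mathsf T}Gu'$ has sub-Gaussian norm at most $C/\sqrt n$ for unit vectors $u,u'$. A net argument gives
$$\mathbb E\|G\Pi\|_{op}^2\le C(K+\operatorname{rank}\Pi)/n\tag{7}$$
for every fixed orthogonal projection $\Pi$ on $\mathbb R^J$. The same holds for $G'$.

Let $\Pi$ and $\Pi'$ project on the ranges of $U\mathbf Z'^{\mathsf T}$ and $U(\Theta_J+R)^{\mathsf T}$. Both have rank at most $K$. The first is independent of $G$, and the second is independent of $G'$. Put
$$\omega=\|G\Pi\|_{op}+\|G'\Pi'\|_{op}+\|R\|_F+\|R'\|_F,\qquad \kappa=\tfrac32\omega^2+\|G\Pi\|_{op}\|G'\|_{op}.$$
By (7) and the Cauchy–Schwarz inequality, $\mathbb E\kappa\le C\zeta_J$.

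Expand
$$\mathbf ZU\mathbf Z'^{\mathsf T}=GU\mathbf Z'^{\mathsf T}+(\Theta_J+R)UG'^{\mathsf T}+(\Theta_J+R)U(\Theta_J+R')^{\mathsf T}.$$
For a unit vector $u$ and $z=\|\Theta^{\mathsf T}u\|$, this gives
$$|u^{\mathsf T}\mathbf ZU\mathbf Z'^{\mathsf T}u-z^2|\le\omega z+\omega^2+\|G\Pi\|_{op}\|G'\|_{op}\le z^2/2+\kappa .$$
By the min–max principle, the $(r+1)$-th eigenvalue of the symmetric part is at most $\frac32\lambda_{r+1}(\Theta)+\kappa$. If $Pu=0$, it follows that $z^2/2-\kappa\le\frac32\lambda_{r+1}(\Theta)+\kappa$. This proves (5).

For (6), bound the first $r$ squared singular values of $(\mathrm{Id}-P)\Theta$ by (5). Bound the remaining ones by those of $\Theta$. ∎

### B.2 Analysis of the Localization Step

Call task $m$ *good at level $i$* if $a_m\le\rho_i/64$ and $\|p_m^l-x_m\|\le\rho_l$ for all $l\le i$. Otherwise call it *bad*. Let $T_m$ be the first level at which it is bad. A pilot moves by at most $\rho_l$ in round $l$, so
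$$\|p_m^i-x_m\|\le6\rho_{T_m}\qquad\text{for }i\ge T_m.\tag{8}$$
Define the accumulated error $W_i=\sum_{m:T_m\le i}\rho_{T_m}^2$.

**Lemma 7.** *We have*
$$\mathbb EW_I\le C\sum_ma_m^2+CM\Big\{\frac{\xi+\sqrt\xi+(Nh^2)^{-1/d}}N+b^2\log N\Big\}.$$

**Proof.** Fix $i<I$ and condition on the earlier rounds. Within this proof, abbreviate $\rho_i,n_i,t_i,r_i,p_m^i$ by $\rho,n,t,r,p_m$. If $t$ is below a constant $t_0$, then
$$W_{i+1}-W_i\le M\rho^2\le CMt^{-1/d}/n .$$
Assume henceforth that $t\ge t_0$, with $t_0$ large enough that $r\ge2L$.

*Cells.* Take a $\rho/64$-net of $S$. Partition the good tasks into cells $Q$ according to the net point $z_Q$ nearest to $y_m$. There are at most $C\rho^{-d}$ cells. For $m,j\in Q$ we have $\|x_m-z_Q\|\le\rho/32$ and $\|x_m-x_j\|\le\rho/16$. Therefore
$$Q\subset J_m\subset J_Q:=\{j:\|p_j-z_Q\|\le5\rho\}\qquad\text{for }m\in Q.\tag{9}$$
By homogeneity, each task, good or bad, belongs to at most $C$ of the sets $J_Q$. With $\xi_i=K\rho^{-d}/M$, the Cauchy–Schwarz inequality gives
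$$\sum_Q\zeta_{J_Q}\le CM\{(\xi_i+\sqrt{\xi_i})/n+b^2\}.\tag{10}$$

*Local spectrum.* Put $\delta=7(2L/r)^{1/d}\le7$. Take a $\delta\rho$-net of $S\cap B(z_Q,7\rho)$ that contains $z_Q$. Its span $V$ has dimension at most $r/2$.

A good $j\in J_Q$ has $y_j\in B(z_Q,7\rho)$, so $\operatorname{dist}(x_j,V)\le\delta\rho+a_j$. A bad $j\in J_Q$ has $\operatorname{dist}(x_j,V)\le\|x_j-z_Q\|\le11\rho_{T_j}$ by (8). The Eckart–Young theorem gives
$$\frac r2\,\lambda_{r+1}(\Theta_{J_Q})\le\sum_{l>r/2}\lambda_l(\Theta_{J_Q})\le\sum_{j\in J_Q}\operatorname{dist}^2(x_j,V).$$
Summing over cells yields
$$\sum_Q\lambda_{r+1}(\Theta_{J_Q})\le\frac Cr\Big(M\rho^2r^{-2/d}+\sum_ja_j^2+W_i\Big)\le\frac{CMt^{-1/d}}n+\frac Cr\Big(\sum_ja_j^2+W_i\Big).\tag{11}$$

*Newly bad tasks.* Let $m\in Q$. Since $x_m\in B(p_m,\rho)$, projection on this ball does not increase the distance to $x_m$. Write $Z_m''=x_m+g+\Delta$. Compare $x_m$ with the average of the $x_j$ over $Q\subset J_m$ to get
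$$\|p_m^{i+1}-x_m\|\le\frac\rho{16}+\frac{\|(\mathrm{Id}-P_m)\Theta_{J_m}\|_{op}}{\sqrt{|Q|}}+\|P_mg\|+\|\Delta\| .$$
The left side can exceed $\rho_{i+1}=\rho/2$ only if one of the last three terms exceeds $\rho/8$. We bound $\rho^2$ times the probability of each event.

For the first event, Markov's inequality, (5) and (9) give $C\{\lambda_{r+1}(\Theta_{J_Q})+\zeta_{J_Q}\}/|Q|$. The factor $1/|Q|$ cancels on summing over $m\in Q$.

For the second, $P_m$ is independent of $g$. A net argument bounds the probability by $2\cdot5^r\exp\{-t/(256A^2)\}$, which is at most $t^{-2}$ for large $t_0$. The contribution is at most $t^{-1/d}/n$.

For the third, Markov's inequality gives $64b^2$.

A good task can also become bad because $\rho_{i+1}/64<a_m\le\rho_i/64$. Let $\mathcal D_i$ be the set of all tasks satisfying these inequalities. The sets $\mathcal D_i$ are disjoint. Combining the above with (10) and (11), we obtain for every value of $t_i$ that
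$$\mathbb EW_{i+1}\le\Big(1+\frac C{r_i}\Big)\mathbb EW_i+\frac C{r_i}\sum_ma_m^2+C\sum_{m\in\mathcal D_i}a_m^2+CM\Big\{\frac{\xi_i+\sqrt{\xi_i}+t_i^{-1/d}}{n_i}+b^2\Big\}.$$

*Summation.* With $l=I-i$, we have
$$n_i\ge\frac{cN}{(l+1)^2},\qquad t_i\ge\frac{cNh^24^l}{(l+1)^2},\qquad \xi_i\le C2^{-ld}\xi .$$
As $Nh^2\ge1$, the sum $\sum_i1/r_i$ is bounded, and hence so is $\prod_i(1+C/r_i)$. Also $W_0\le64^2\sum_ma_m^2$. Iterating the recursion and summing the convergent series in $l$ proves the lemma. ∎

### B.3 Analysis of the Local Fit

Condition on the rounds before $I$, put $\rho=\rho_I$, and form the cells at level $I$. Let $\tilde\theta_j$ be the output of Step 3. It lies in $B(p_j,\rho)$. Thus $\|\tilde\theta_j-x_j\|$ is at most $2\rho$ for a good task, and at most $7\rho_{T_j}$ for a bad task. The bad tasks contribute at most $49W_I$ to the total squared error, and there are at most $W_I/\rho^2$ of them.

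Call a group *regular* if its leader has a good neighbor.

*Irregular groups.* Let $m$ lead an irregular group. By homogeneity, the group meets at most $C$ cells. If it meets $Q$ at task $j$, then $|Q|\le|J_j|\le|J_m|$, by (9) and the choice of leaders. So the group contains at most $C|J_m|$ good tasks.

The pilots of distinct leaders are more than $9\rho$ apart, so their neighbor sets are disjoint. For irregular groups these sets contain only bad tasks. The good tasks in irregular groups therefore contribute at most $CW_I$.

*The affine space of a regular group.* Let $m$ lead a regular group $\mathcal C$, and set $y=y_{j_0}$ for a good $j_0\in J_m$. Then $\|y-p_m\|\le(4+1/64)\rho$. The points $y$ of different regular groups are more than $\rho/2$ apart, so there are at most $Ch^{-d}$ such groups.

For $j\in\mathcal C$ we have $\|p_j-y\|\le14\rho$. Hence $y_j\in B(y,h)$ if $j$ is good, and $u_j\in B(y,h)$ if $j$ is active.

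Choose $\Phi$ and $P_0$ satisfying (1) at $y$, with $w\le h$ arbitrarily close to $w_{\mu,k}(S,h)$. The range of $\Phi$ lies in a space of dimension at most $r$. Moreover,
$$\|x_j-\Phi(y_j)\|\le a_j+w\ \text{ for good }j,\qquad\|x_j-\Phi(y)\|\le52\rho_{T_j}\ \text{ for bad }j.\tag{12}$$
Put
$$\Lambda_{\mathcal C}=|\mathcal C|w^2+\sum_{j\in\mathcal C}a_j^2+\sum_{j\in\mathcal C\text{ bad}}\rho_{T_j}^2+\zeta_{\mathcal C}.$$
For the centering projection $U$, the quantity $\sum_{l>r}\lambda_l(\Theta_{\mathcal C}U)$ is the least total squared distance from the $x_j$ to an affine space of dimension at most $r$. By (12), it is at most $C\Lambda_{\mathcal C}$.

Let $\bar x$ be the average of the $x_j$. Condition 1 gives $|\mathcal C|\,\mathbb E\|\bar Z-\bar x\|^2\le C\zeta_{\mathcal C}$. Together with (6), this yields
$$\mathbb E\sum_{j\in\mathcal C}\operatorname{dist}^2(x_j,F)\le\mathbb E\|(\mathrm{Id}-P)\Theta_{\mathcal C}U\|_F^2+|\mathcal C|\,\mathbb E\|\bar Z-\bar x\|^2\le C\Lambda_{\mathcal C}.\tag{13}$$

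*Inactive tasks.* Write $Z_j^*=\theta_j+g_j+\Delta_j$. This estimate is independent of $F$, and
$$\|u_j-x_j-Pg_j\|\le\operatorname{dist}(x_j,F)+\|\Delta_j\|.\tag{14}$$
Condition 1 implies
$$\mathbb E\|P_0Pg_j\|^2\le\frac{\mu v}{(1-2\eta)N},\qquad\mathbb E\|Pg_j\|^4\le\frac C{N^2}.\tag{15}$$
A good inactive task has error at most $\rho$, while $\|u_j-x_j\|>\rho$. By (14), its squared error is at most
$$9\operatorname{dist}^2(x_j,F)+9\|\Delta_j\|^2+81\|Pg_j\|^4/\rho^2 .$$
These tasks contribute at most $C\Lambda_{\mathcal C}+C|\mathcal C|/(N^2h^2)$ in expectation.

*Active tasks.* Condition also on $F$ and the $u_j$. The regression multiplies the matrix of responses $Z_j''$ on the right by a fixed orthogonal projection of rank at most $\binom{r+k}k$. Its total squared error is the approximation error plus the squared norm of the projected noise. The latter has expectation at most $C\zeta_{\mathcal C}$.

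Since $\Pi_K\Phi$ is a polynomial of degree at most $k$ on $F$, the approximation error is at most $\sum_{j\text{ active}}\|\Phi(u_j)-x_j\|^2$. By (1) and (12), a bad task adds at most $C\rho_{T_j}^2$ to this sum. For a good task, (1), (12) and (14) give
$$\|\Phi(u_j)-x_j\|^2\le(1+\eta)^3\|P_0Pg_j\|^2+C\{\operatorname{dist}^2(x_j,F)+\|\Delta_j\|^2+a_j^2+w^2\}.$$
Sum the right side over all good $j\in\mathcal C$, active or not, and apply (13) and (15).

*Total.* Over the regular groups, $\sum_{\mathcal C}\zeta_{\mathcal C}\le CM\{(\xi+\sqrt\xi)/N+b^2\}$. Also $(Nh^2)^{-1}\le(Nh^2)^{-1/d}$. As $\tilde\theta_j\in E_K$,
$$\|\tilde\theta_j-\theta_j\|^2=\|\tilde\theta_j-x_j\|^2+\|x_j-\theta_j\|^2 .$$
By (4) and Lemma 7, the candidate $\tilde\theta$ satisfies (2) with leading factor $(1+\eta)^3/(1-2\eta)$. The unpooled candidate satisfies (3) directly by Condition 1.

### B.4 Proof of Theorem 2

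Condition on all candidates and work in $H^M$. Write the validation estimates as $\theta+g+\Delta$. Let $e$ be the error vector of a fixed candidate, and $\hat e$ that of the selected one. The selection rule gives
$$\|\hat e\|^2-\|e\|^2\le2\langle g+\Delta,\hat e-e\rangle\le2\omega(\|\hat e\|+\|e\|),$$
where $\omega=\|\Delta\|+\max_{e'\ne e}|\langle g,e'-e\rangle|/\|e'-e\|$ and $e'$ ranges over the candidates' errors. Hence $\|\hat e\|\le\|e\|+2\omega$.

The sub-Gaussian maximal inequality gives $\mathbb E\omega^2\le2Mb^2+C(\log N)/N$. Therefore
$$\mathbb E\|\hat e\|^2\le(1+\eta)\mathbb E\|e\|^2+CM\delta_N .$$
The final projection does not increase the error. Since $(1+\eta)^4/(1-2\eta)\le1+10\eta$ for $\eta\le1/8$, both (2) and (3) follow. ∎

## C Technical Proofs for Section 5

### C.1 Two Preliminary Bounds

Let $\beta^0$ be the $L_2$ projection of $\beta$ on the spline space $E_K$. For integers $l$ up to the spline order, $\|\beta-\beta^0\|_{L_2}\le CK^{-l}\|\beta\|_{W^l}$ (Schumaker, 2007, Theorem 6.25). The Aubin–Nitsche duality identity $\langle\beta-\beta^0,f\rangle=\langle\beta-\beta^0,f-f^0\rangle$ and Condition 2 then give
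$$\|\beta-\beta^0\|_X\le CK^{-\alpha}\|\beta\|_{W^\nu}.\tag{16}$$

**Lemma 8.** *Let $(\psi_i,\mathbf x_i)$ be i.i.d. in $\mathbb R\times\mathbb R^D$. Suppose $\psi_i$ and $\langle\mathbf x_i,u\rangle$ have sub-Gaussian norm at most $C_1$ for all unit $u$. Put $V_0=n^{-1}\sum_{i\le n}\psi_i\mathbf x_i$, $\Omega=\{\sum_i\psi_i^2\le2C_1^2n\}$ and $V=V_0\mathbf 1_\Omega$. Then*
$$\mathbb P(\Omega^c)\le e^{-n},\qquad\|\mathbb EV-\mathbb EV_0\|\le Ce^{-n/2},\qquad\|\langle V-\mathbb EV,u\rangle\|_{\psi_2}\le C/\sqrt n .$$

**Proof.** The exponential Markov inequality gives $\mathbb P(\Omega^c)\le2^ne^{-2n}$. The second claim follows from the Cauchy–Schwarz inequality in each direction.

Let $x_0$ be a large constant. For $x\le x_0$, Bernstein's inequality gives
$$\mathbb P(|\langle V-\mathbb EV_0,u\rangle|>x)\le2e^{-cnx^2}+e^{-n}\le3e^{-c'nx^2}.$$
For $x>x_0$, the same event implies $|\langle V,u\rangle|>x/2$. Since $\langle V,u\rangle^2\le2C_1^2n^{-1}\sum_i\langle\mathbf x_i,u\rangle^2$, its probability is at most $2^ne^{-nx^2/(8C_1^4)}\le e^{-cnx^2}$. Centering proves the last claim. ∎

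### C.2 Proof of Proposition 3

Use a basis of $E$ that is orthonormal for $\|\cdot\|_X$. Let $\mathbf x_i$ be the vector of $L_2$ inner products of $X_i$ with this basis. It is isotropic and sub-Gaussian.

Let $\beta_m^0$ be the $L_2$ projection of $\beta_m$ on $E$, and put $e_i=\langle X_i,\beta_m^0-\beta_m\rangle$. As $\alpha\ge2$, (16) gives $\|e_i\|_{\psi_2}\le CN^{-0.6}$. A subgradient of the empirical loss at $\beta_m^0+\delta$ is
$$U(\delta)=n^{-1}\sum_i\psi_i(e_i+\langle\mathbf x_i,\delta\rangle)\,\mathbf x_i .$$
Put $V_0=n^{-1}\sum_i\psi_i(0)\mathbf x_i$, which is centered. Put $\Gamma=\mathbb E\,\gamma(X)\mathbf x\mathbf x^{\mathsf T}\succeq\mathrm{Id}/C_0$ and $t=N^{-0.345}$. We claim that, with probability at least $1-N^{-10}$,
$$\sup_{\|\delta\|\le t}\|U(\delta)-V_0-\Gamma\delta\|\le N^{-0.52}.\tag{17}$$

Let $\phi,\phi'$ be functions of $X$ with $\|\phi-\phi'\|_{\psi_2}\le Ct$, and let $u$ be a unit vector. Because $\psi$ is monotone, $\mathbb E\{|\psi(\phi)-\psi(\phi')|\mid X\}\le C_0|\phi-\phi'|$. For $\chi=\{\psi(\phi)-\psi(\phi')\}\langle\mathbf x,u\rangle$ and $j\ge2$, it follows that
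$$\mathbb E|\chi|^j\le C_0^j\,\mathbb E\big\{|\phi-\phi'|(1+|\phi-\phi'|)^{j-1}|\langle\mathbf x,u\rangle|^j\big\}\le t\,C^jj!.$$
Take $x=CD\log N$. By Bernstein's inequality, outside probability $2e^{-x}$ the sample mean of $\chi$ deviates from its expectation by at most
$$C(\sqrt{tx/n}+x/n)=o(N^{-0.52}).\tag{18}$$
The same holds for $|\chi|$.

Let $\delta$ range over a $1/N$-net of $B(0,t)$, and $u$ over a $1/2$-net of the unit sphere. Apply (18), with a union bound, in two ways.

First take $\phi=e+\langle\mathbf x,\delta\rangle$ and $\phi'=0$. By Condition 3, $\mathbb E\chi=\langle\Gamma\delta,u\rangle+O(N^{-0.6}+t^2)$. This controls (17) at the net points.

Second take $\phi,\phi'=e+\langle\mathbf x,\delta\rangle\pm\|\mathbf x\|/N$. Then $\mathbb E|\chi|\le C\sqrt D/N$. By monotonicity, the sample mean of $|\chi|$ bounds $|\langle U(\delta')-U(\delta),u\rangle|$ whenever $\|\delta'-\delta\|\le1/N$. This proves (17).

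Let $g_0=-\Gamma^{-1}V_0$. By Lemma 8 and a net bound, outside probability $N^{-10}$ the event $\Omega$ holds and $\|g_0\|\le C\sqrt{D/n}\le t/2$. Put $z=2C_0N^{-0.52}$. Then (17) gives $\langle U(g_0+zu),u\rangle>0$ for every unit $u$. By convexity, minimizers exist and all lie within $z$ of $\beta_m^0+g_0$. The projection on the unit ball does not move them.

Set $g=-\Gamma^{-1}(V-\mathbb EV)$, with $V$ as in Lemma 8, and set $\Delta=Z-\beta_m-g$. On the above events, $\|\Delta\|_X\le CN^{-0.52}$. Their complement contributes $O(N^{-5})$ to $\mathbb E\|\Delta\|_X^2$, since $Z$ is bounded and $\mathbb E\|g\|^4\le C$. Lemma 8 gives $A,v\le C$.

For the loss $(y-u)^2/2$ we have $\Gamma=\mathrm{Id}$, and $\mathbb E\langle g,u\rangle^2\le\mathbb E\langle V_0,u\rangle^2=\sigma^2/n$. ∎

### C.3 Upper Bounds in Theorem 4

By sub-Gaussian covariance concentration, the norm equivalence in Proposition 3 fails with probability at most $2e^{-c\sqrt N}$. Since $\|\hat\beta_m\|_X\le CN$, this event is negligible. Condition on reserved data for which the equivalence holds.

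Let $H$ be the completion of $L_2$ under $\|\cdot\|_X$, and let $\Pi$ be the orthogonal projection on $E$ for this norm. Give $H$ the working norm
$$\|\beta\|^2=\|\Pi\beta\|_N^2+\|\beta-\Pi\beta\|_X^2 .$$
It is within a factor $1+o(1)$ of $\|\cdot\|_X$. Condition 1 transfers with $v$ multiplied by $1+o(1)$, and homogeneity transfers with a larger constant.

The width bound also transfers. Given $P_0$, let $P_0'$ be the projection with the same kernel that is orthogonal in the working norm. Then $P_0=P_0P_0'$ and $\|P_0z\|_X\le(1+o(1))\|P_0'z\|$. It therefore suffices to apply Lemma 1 with $\eta/2$ and $2h$.

The set used in the last projection contains $\beta_m^0$. By (16), that projection increases each error by at most $CN^{-0.6}$, which is negligible.

Apply Theorem 2 with $N'=N-\lfloor\eta N\rfloor$ observations per task. We have $\mathcal E(S)=0$ and $\tau_K\lesssim K^{-\alpha}$. Take $\mu=0$ if $s=1$ and $\mu=d$ otherwise, so that the width is $O(h^s)$. Put
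$$\epsilon=(MN)^{-1/(2+1/\alpha+d/s)}.$$
For $\epsilon'\in[\epsilon,1]$, the choices $h=\epsilon'^{1/s}$ and $K\asymp\epsilon'^{-1/\alpha}$ give $\tau_K+w\lesssim\epsilon'$ and $\xi\lesssim N\epsilon^2$.

For (i), take $\epsilon'=\max(\epsilon,N'^{-1/2})$. This is admissible because $h\ge N'^{-1/2}$ and $K\lesssim N^{1/4}$. Then (2) gives risk $O(N^{-1}+\epsilon^2+\delta_N)$. With $K\asymp N^{1/(2\alpha+1)}$, (3) gives risk $O(N^{-2\alpha/(2\alpha+1)}+\delta_N)$. As $\delta_N\lesssim\varphi_{M,N}$, part (i) follows.

For (iii), the assumption $M/N^{1/(2\alpha)+d/(2s)}\to\infty$ says that $N\epsilon^2\to0$. Take $\epsilon'=\max(\epsilon,N^{-1/2}/\log N)$. Then $K\lesssim N^{1/4}\log N$, and $Nh^2\to\infty$ because $s>1$. All terms in the braces of (2) are $o(1/N)$. The leading constant is at most $d\sigma^2(1+10\eta)/(1-\eta)\le(1+13\eta)d\sigma^2$. Since $\eta$ is arbitrary, $\limsup N\mathcal R^*\le d\sigma^2$.

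### C.4 Lower Bounds in Theorem 4

We use the van Trees inequality and Assouad's method (Tsybakov, 2009, Chapter 2). Orthonormalize the trigonometric system in $\|\cdot\|_X$ to obtain $e_1,e_2,\dots$. On the span of the first $K$ of these functions,
$$\|\beta\|_X\ge c\|\beta\|_{L_2}^2/\|\beta\|_{W^q}\ge cK^{-q}\|\beta\|_{L_2},\qquad\text{and hence}\qquad\|\beta\|_{W^\nu}\le CK^\alpha\|\beta\|_X.\tag{19}$$
Identify $T=\operatorname{span}(e_1,\dots,e_d)$ with $\mathbb R^d$, and let $c_0$ be a small constant.

*The per-task term.* The cube $S=[0,c_0]^d$ is admissible. Give all coordinates of all tasks independent priors with a smooth density that vanishes at the endpoints and has finite Fisher information. The data have information $N/\sigma^2$ for each coordinate. The van Trees inequality yields
$$\mathcal R^*\ge\frac{d}{N/\sigma^2+C}.\tag{20}$$
This also holds for estimators that know $S$.

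*The manifold term.* Take integers $K,l\ge1$ with $l^d\le M$. Let $u_1,\dots,u_{l^d}$ be a grid of spacing $c_0/l$ in the cube. Let $\chi:\mathbb R^d\to[0,1]$ be smooth and supported in $B(0,1/3)$, with $\chi(0)=1$. For signs $\omega_{ji}$, define
$$f_\omega(u)=\frac\delta{\sqrt K}\sum_{j\le l^d}\sum_{i\le K}\omega_{ji}\,\chi\{l(u-u_j)/c_0\}\,e_{d+i},\qquad S_\omega=\{u+f_\omega(u):u\in[0,c_0]^d\}.$$
The bumps have disjoint supports, so $\|f_\omega\|_{C^s}\le C\delta l^s$. If $\delta\le cl^{-s}$, then $S_\omega$ is a $(d,s,L)$-manifold in $B(0,1/2)$. By (19), the Sobolev constraint holds if also $\delta\le cK^{-\alpha}$.

Assign the tasks to the points $u_j+f_\omega(u_j)$ in a fixed way, with at most $2M/l^d$ tasks per point. Two laws that differ in one sign have Kullback–Leibler divergence at most $4MN\delta^2/(\sigma^2Kl^d)$. Suppose this is at most 1. The two-point bound then shows that, averaged over $\omega$, each of the $K$ coordinates of each task has squared error at least $c\delta^2/K$. Therefore
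$$\mathcal R^*\gtrsim\min\Big\{K^{-2\alpha},\ l^{-2s},\ \frac{Kl^d}{MN}\Big\}.\tag{21}$$
The assignment is fixed, so (21) holds even if the coordinates $u_j$ of the tasks are revealed.

Put $\epsilon_1=\min(\epsilon,N^{-\alpha/(2\alpha+1)})$, $K=\lfloor\epsilon_1^{-1/\alpha}\rfloor$ and $l=\lfloor\min(\epsilon_1^{-1/s},M^{1/d})\rfloor$. All three terms in (21) are at least $c\epsilon_1^2$. Together with (20), this gives $\mathcal R^*\gtrsim\varphi_{M,N}$. Parts (ii) and (iii) now follow from this bound, (20) and Section C.3. ∎

## D Technical Proofs for Section 6

**Proof of Theorem 5.** In model (b), the batch mean satisfies Condition 1 with $v=\sigma^2$ and $b=0$. In model (a), use the vector $V$ of Lemma 8 with $\psi_i=Y_i$ and $\mathbf x_i=X_i$. Since $\mathbb EV_0=\theta_m$, Condition 1 holds with $A,v\le C$ and $b^2\le Ce^{-N/\log^3N}$.

*The rate.* If $MD<\log N$, the claimed rate is of order $D/N$, and the single-task rule attains it. If $D\ge MN$, the upper bound is trivial. Otherwise, $\delta_N$ is bounded by a multiple of the claimed rate. Put $h_*=\{D/(MN)\}^{1/(2s+d)}$. The upper bound follows from (3), and from (2) and Lemma 1 with $h=\max(h_*,N^{-1/(2s)})$.

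The constructions of Section C.4 apply in both models, with $K=D-d\asymp D$ and without the Sobolev constraint. They give (20), and $\mathcal R_D^*\gtrsim\min\{l^{-2s},Dl^d/(MN)\}$ whenever $l^d\le M$. Put $\epsilon_1^2=\min(1,D/N,h_*^{2s})$. Taking $l=\lfloor\min(\epsilon_1^{-1/s},M^{1/d})\rfloor$ gives $\mathcal R_D^*\gtrsim\epsilon_1^2$.

*The constant.* Under the stated assumption, $Nh_*^{2s}\to0$. With $h=\max(h_*,N^{-1/(2s)}/\log N)$ and $\mu=d$, the braces in (2) are $o(1/N)$. This settles the upper bound in model (b).

In model (a), replace the main-part estimate in Step 3 by
$$Z_j^*=p_j+n^{-1}\sum_i(Y_i-\langle X_i,p_j\rangle)X_i,$$
where the sum runs over the $n$ observations in the main part of task $j$. Given the learning data, $g_j=Z_j^*-\theta_j$ is centered. For a good task and a unit vector $u$,
$$\mathbb E\langle g_j,u\rangle^2\le(\sigma^2+Ch^2)/n,\qquad\mathbb E\langle g_j,u\rangle^4\le C/n^2 .$$
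Section B.3 uses the law of $Z_j^*$ only through (14) and (15) for good tasks, and through its conditional independence of the batches of round $I$. Hence (2) holds with $v=\sigma^2+Ch^2$, and the rate bounds are unaffected.

In both models, the normalized risk $N\mathcal R$ therefore has limit superior at most $(1+10\eta)d\sigma^2$. Letting $\eta\to0$ and using (20) proves that $N\mathcal R_D^*\to d\sigma^2$. ∎
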